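\documentclass[a4paper,11pt]{amsart}

\usepackage[hmargin=1in,vmargin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,enumitem,mathtools,amssymb,hyperref}

\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{label=\upshape{(\arabic*)}, leftmargin=*}
\newlist{steps}{enumerate}{1}
\setlist[steps]{label=\upshape{\arabic*.}, ref=\upshape{\arabic*}, leftmargin=*}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newenvironment{procedure}[1]{\par\medskip\noindent\textbf{#1.}\par\nobreak\smallskip\begin{steps}}{\end{steps}\medskip}

\newcommand\setR{\mathbb{R}}
\newcommand\setZ{\mathbb{Z}}
\newcommand\Ex{\mathbb{E}}
\newcommand\famG{\mathcal{G}}
\newcommand\famB{\mathcal{B}}
\newcommand\Oh{\mathcal{O}}
\newcommand\Spread{\mathsf{Spread}}
\newcommand\Build{\mathsf{Build}}
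\DeclareMathOperator\Inf{Inf}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dist{dist}
\DeclarePairedDelimiter\set{\{}{\}}
\DeclarePairedDelimiter\size{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon

\begin{document}

\title{Polynomial-time chromatic number without $\chi$-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a hereditary class of triangle-free graphs in which the chromatic number is unbounded and yet can be computed in polynomial time.
In particular, a polynomial-time algorithm deciding $3$-colorability does not force a hereditary class to be $\chi$-bounded, which answers a question of Rzążewski and Walczak.
The class is obtained from the following structural result.
For every $k$, there is $w$ such that for every $N$, some graph of treewidth at most $w$ has chromatic number greater than $k$, although all its subgraphs on at most $N$ vertices are $3$-colorable.
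\end{abstract}

\maketitle

\section{Introduction}

A hereditary class of graphs is \emph{$\chi$-bounded} if some function $f$ satisfies $\chi(G)\leq f(\omega(G))$ for all graphs $G$ in the class, where $\chi$ is the chromatic number and $\omega$ is the clique number.
The structure that makes a hard problem tractable in a class of graphs very often makes the class $\chi$-bounded as well.
The model case is that of perfect graphs, in which both the independence number and the chromatic number are computable in polynomial time~\cite{GLS84}.
Thomassé, Trotignon, and Vušković~\cite{TTV17} asked whether tractability of the maximum independent set problem always implies $\chi$-boundedness.
Rzążewski and Walczak~\cite{RW} showed that it does not, by solving that problem in polynomial time in Burling graphs, which are triangle-free and have unbounded chromatic number.

For coloring, the evidence pointed the other way.
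As reported in \cite[Section~6]{RW}, the $3$-coloring problem has been proved or announced to be \textsf{NP}-hard in the hereditary classes generated by the constructions of Mycielski, Zykov, Blanche Descartes, and Burling, and in twin-cut graphs.
Moreover, by recent results \cite{ABD+26,Wal26}, a hereditary class that is not $\chi$-bounded contains either all Burling graphs or a subdivision of every graph.
Rzążewski and Walczak \cite[Problem~2]{RW} asked whether, assuming $\mathsf{P}\neq\mathsf{NP}$, a hereditary class in which $3$-coloring is solvable in polynomial time has to be $\chi$-bounded.
We show that it does not, even if the chromatic number itself is computable in polynomial time.
A graph is \emph{$H$-colorable} if it has a homomorphism to $H$.

\begin{theorem}
\label{thm:class}
There is a class\/ $\famG$ of triangle-free graphs, closed under taking subgraphs, such that
\begin{enumerate}
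\item the graphs in\/ $\famG$ have unbounded chromatic number;
\item the chromatic number of a given graph in\/ $\famG$ can be computed in polynomial time;
\item for every fixed graph\/ $H$, whether a given graph in\/ $\famG$ is\/ $H$-colorable can be decided in polynomial time.
\end{enumerate}
\end{theorem}

The algorithms run in almost linear time.
We stress that they solve the decision problems, to which the hardness results above refer.
When the chromatic number is $3$, our algorithm may report this value without exhibiting a coloring; see Section~\ref{sec:conclusion}.

Dynamic programming computes the chromatic number in polynomial time when the treewidth is very small compared to the number of vertices.
This alone cannot prove Theorem~\ref{thm:class}, because a hereditary class in which all graphs have such small treewidth has bounded average degree~\cite{DN16}.
Instead, we arrange that every graph in $\famG$ has very small treewidth \emph{or} is $3$-colorable.
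That this is compatible with unbounded chromatic number is our main structural result.

\begin{theorem}
\label{thm:local}
For every non-bipartite graph\/ $H$ and every\/ $k\geq 1$, there is\/ $w$ with the following property.
For every\/ $N$, there is a graph of treewidth at most\/ $w$ and chromatic number greater than\/ $k$ in which every subgraph on at most\/ $N$ vertices is\/ $H$-colorable.
\end{theorem}

The point is that $w$ does not depend on $N$.
Without this requirement, one can take Erdős's graphs of large girth and large chromatic number~\cite{Erd59}.
In bounded treewidth, however, forbidding short cycles cannot work: Kostochka, Kráľ, Sereni, and Stiebitz~\cite{KKSS10} proved that graphs of treewidth at most $w$ are $3$-colorable once their odd girth is large enough in terms of $w$.
Thus, the conclusion of Theorem~\ref{thm:local} holds for all $k$ if and only if $H$ is non-bipartite.

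We prove Theorem~\ref{thm:local} by playing a coloring game on an infinite graph whose small subgraphs map to an odd cycle.
One player presents vertices, the other colors them, and the treewidth is governed by the number of vertices that the first player has to remember at a time.
The proof has two parts.
The first, which is the main new ingredient, is a strategy that reaches a configuration called a \emph{separated chain} using memory independent of $N$.
The second shows that a separated chain contains a monochromatic edge.
The second part, as well as the form of the host graph and the notion of separation, is adapted from a recent proof by OpenAI~\cite{OAI26} that finding large independent sets in $3$-colorable graphs is \textsf{NP}-hard (see also~\cite{FMW26} for hardness of coloring such graphs with any constant number of colors).
In~\cite{OAI26}, the chains are supplied by the PCP theorem, which gives no control over the treewidth.
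We do not rely on any hardness result, and we prove both parts in full.

Section~\ref{sec:game} introduces the game.
Sections~\ref{sec:chain} and~\ref{sec:edge} contain the two parts of the proof of Theorem~\ref{thm:local}.
In Section~\ref{sec:algorithm}, we define the class $\famG$ and give the algorithms.
Section~\ref{sec:conclusion} discusses the limits of the results and some open problems.

\section{Partitions and the coloring game}
\label{sec:game}

Let $[n]=\set{1,\ldots,n}$, and let $\dist$ be the usual distance on the circle $\setR/\setZ$.
In Sections \ref{sec:game}--\ref{sec:edge}, we fix integers $g,k\geq 1$ and $N\geq 2$, and we let
\[q=16g+8\qquad\text{and}\qquad\eta=\frac{2}{q},\qquad\text{so that}\qquad\frac12-2\eta=\frac{g}{2g+1}.\]

Let $\Omega=[0,1)$, and let $\mu$ be the Lebesgue measure.
A \emph{region} is a finite, possibly empty, union of intervals $[a,b)\subseteq\Omega$.
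A \emph{partition} is a non-empty finite family $P$ of pairwise disjoint non-empty regions, called \emph{blocks}.
Their union $D(P)$ is the \emph{domain} of $P$; it need not be all of $\Omega$.
We call $P$ \emph{admissible} if $\mu(D(P))>1-1/N$.
A partition $Q$ \emph{refines} $P$ if every block of $Q$ is contained in a block of $P$.
In that case, $D(Q)\subseteq D(P)$, and the inclusion may be proper.

The \emph{cloud} of an admissible partition $P$ is the set of the $q^{\size{P}}$ functions $D(P)\to\setR/\setZ$ that are constant on each block and whose values are multiples of $1/q$.
The \emph{host graph} $U$ has the union of all clouds as its vertex set.
Two functions $x$ and $y$ are adjacent in $U$ if
\[\dist(x(u),y(u))\geq\tfrac12-2\eta\quad\text{for every point $u$ at which both are defined.}\]
Since the domains are non-empty, $U$ has no loops.

\begin{lemma}
\label{lem:host}
Every subgraph of\/ $U$ on at most\/ $N$ vertices is\/ $C_{2g+1}$-colorable.
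\end{lemma}

\begin{proof}
Each vertex is undefined on a set of measure less than $1/N$, so all vertices of the subgraph are defined at a common point $u$.
Map a vertex $x$ to $\lfloor(2g+1)x(u)\rfloor\in\setZ/(2g+1)\setZ$.
If $x$ and $y$ are adjacent, then $(2g+1)(x(u)-y(u))$ lies in $[g,g+1]$ modulo $2g+1$, so the images of $x$ and $y$ differ by $\pm g$.
The pairs of residues differing by $\pm g$ form a cycle of length $2g+1$.
\end{proof}

A \emph{colored partition} is an admissible partition together with an arbitrary map from its cloud to $[k]$.
A family of colored partitions \emph{contains a monochromatic edge} if there are members $P$ and $Q$, possibly the same, and adjacent vertices $x$ and $y$ in their respective clouds such that the color of $x$ in $P$ equals the color of $y$ in $Q$.

The game is played by \emph{Presenter} and \emph{Painter}.
The \emph{board} is a finite list of colored partitions, initially empty.
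In one move, Presenter does one of the following:
\begin{itemize}
\item he \emph{presents} an admissible partition, which is then colored by Painter and added to the board as a new item (even if the same partition has been presented before);
\item he \emph{removes} an item from the board.
\end{itemize}
The \emph{load} is the sum of $\size{P}$ over the items $P$ on the board.
A strategy of Presenter is \emph{winning} if, whatever Painter does, it stops after finitely many moves with a board that contains a monochromatic edge.

The next lemma is a form of the standard correspondence between pebble games and treewidth~\cite{DKV02}.
Coloring strategies are turned into graphs in a similar way in \cite{DK17,KW17}.

\begin{lemma}
\label{lem:game}
If Presenter has a winning strategy under which the load never exceeds\/ $m$, then there is a finite graph\/ $G$ of treewidth less than\/ $q^m$ and chromatic number greater than\/ $k$ that has a homomorphism to\/ $U$.
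\end{lemma}

\begin{proof}
Consider the tree of the strategy.
Its root is the empty play, and its other nodes are the partial plays that follow the strategy and end with a move of Presenter.
Painter always has finitely many options, and every play is finite, so the tree is finite by Kőnig's lemma.

For every node at which a partition is presented, create a new copy of the cloud of that partition.
The vertex set of $G$ is the disjoint union of these copies.
The \emph{bag} of a node is the union of the copies created for the items that are on the board once the move at that node is completed.
Two vertices of $G$ are adjacent if they lie in a common bag and their originals are adjacent in $U$.
Sending each vertex to its original is a homomorphism to $U$.
Along every branch, a copy stays in the bags from its creation until its removal, so the bags form a tree decomposition of $G$.
Each bag has size at most $q^m$, as $q^a+q^b\leq q^{a+b}$ for $a,b\geq 1$.

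Given any map $V(G)\to[k]$, let Painter color each presented partition as this map colors the corresponding copy.
The play ends at a node whose bag contains two adjacent vertices of the same color.
Hence $\chi(G)>k$.
\end{proof}

We now define the configuration that Presenter aims at.
A \emph{chain} of \emph{length} $p\geq 1$ is a sequence $C=(P_1,\ldots,P_p)$ of colored partitions, each refining the previous one.
For a non-empty set $I\subseteq[p]$, let $C_I$ be the subchain $(P_i)_{i\in I}$.
A \emph{selector} of \emph{size} $\ell$ is a function $\Lambda$ that assigns to every chain a set of at most $\ell$ blocks of its first partition.
Given a selector, let
\[L_I(C)=\set{B\in P_1\colon B\text{ contains a block from }\Lambda(C_I)},\]
so that $\size{L_I(C)}\leq\ell$.
The chain $C$ is \emph{separated} if $L_I(C)\cap L_J(C)=\emptyset$ whenever $\max I<\min J$.

Intuitively, the natural way for Painter to avoid monochromatic edges is to color the functions according to their values at a few points, as in Lemma~\ref{lem:host}.
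The selector will name the blocks on which her coloring of a chain mainly depends.
In a separated chain, she has been driven to use different blocks in different parts of the chain.

\section{Building a separated chain}
\label{sec:chain}

The aim of this section is to reach a separated chain with load independent of $N$.
We begin with the idea.
If Painter relies on a single point $u$, then Presenter can close in on $u$ by repeated subdivision, and finally present a partition whose domain omits a tiny region around $u$.
The number of steps depends on $N$, but he needs to remember only the last block that contained $u$.
The difficulty is that Painter may rely on several blocks and keep changing them.
We therefore track all tuples of points that could explain her answers.
We show that the measure of this set of tuples can be halved at each step, and that a bounded number of answers always suffices to define it.

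We start with two lemmas on piercing.
A sequence of regions $A_1,\ldots,A_n$ is \emph{$d$-simple} if each $A_j$ is a union of at most $d$ regions, called its \emph{pieces}, such that for all $i<j$, every piece of $A_j$ is contained in $A_i$ or disjoint from $A_i$.
Every subsequence of a $d$-simple sequence is $d$-simple.
The first lemma is in the spirit of Bollobás's theorem on set pairs~\cite{Bol65}, and the second uses duality as in the work of Alon and Kleitman~\cite{AK92}.

\begin{lemma}
\label{lem:pairs}
Let\/ $A_1,\ldots,A_n$ be\/ $d$-simple, and let\/ $X_1,\ldots,X_n$ be sets of at most\/ $h$ points each such that\/ $X_i\cap A_j=\emptyset$ if and only if\/ $i=j$.
Then\/ $n\leq(d+1)^h$.
\end{lemma}

\begin{proof}
We use induction on $h$.
If $h=0$, then $n\leq 1$.
Suppose $h\geq 1$ and $n\geq 2$.
Each of $X_1,\ldots,X_{n-1}$ meets $A_n$, so there are a piece $B$ of $A_n$ and a set $I\subseteq[n-1]$ with $\size{I}\geq(n-1)/d$ such that $X_i$ meets $B$ for all $i\in I$.
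For $i\in I$, we have $B\nsubseteq A_i$, because $X_i\cap A_i=\emptyset$, and therefore $B\cap A_i=\emptyset$.
Hence, the regions $A_i$ and the sets $X_i-B$ with $i\in I$ satisfy the assumptions for $h-1$.
This gives $n\leq 1+d(d+1)^{h-1}\leq(d+1)^h$.
\end{proof}

\begin{lemma}
\label{lem:weights}
Let\/ $A_1,\ldots,A_n$ be\/ $d$-simple, where\/ $n\geq 1$, let\/ $Y\subseteq\Omega$, and let\/ $\xi>0$.
Suppose that no set of at most\/ $d/\xi$ points of\/ $Y$ meets all of\/ $A_1,\ldots,A_n$.
Then there are\/ $\alpha_1,\ldots,\alpha_n\geq 0$ with sum\/ $1$ such that\/ $\sum_{j\colon u\in A_j}\alpha_j\leq\xi$ for every\/ $u\in Y$.
\end{lemma}

\begin{proof}
Suppose not.
The points of $Y$ have finitely many patterns of membership in $A_1,\ldots,A_n$, so the minimax theorem provides a finitely supported probability measure $\nu$ on $Y$ with $\nu(A_j)>\xi$ for all $j$.
For $j=n,\ldots,1$ in this order, if $A_j$ contains no point chosen so far, choose a piece $B_j$ of $A_j$ with $\nu(B_j)>\xi/d$ and a point $u_j\in B_j\cap Y$.
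If $B_i$ and $B_j$ are both chosen and $i<j$, then $u_j\notin A_i$, so $B_j$ is disjoint from $A_i$ and thus from $B_i$.
Consequently, fewer than $d/\xi$ points are chosen.
They meet all of $A_1,\ldots,A_n$, which is a contradiction.
\end{proof}

Next, we describe an auxiliary procedure, with parameters an integer $d\geq 1$ and a real $\xi>0$.
Its input is a partition $P$ and a real $\epsilon>0$.
It makes \emph{queries}, which are partitions $Q$ that refine $P$ and satisfy $D(Q)=D(P)$.
To each query $Q$, it receives an \emph{answer}, which may be any union of at most $d$ blocks of $Q$.
It stores some of the answers, in the order of arrival.
Let
\[h=\lceil d/\xi\rceil,\qquad T=(d+1)^h+1,\qquad M=2^{T+1}dh.\]
These numbers depend on neither $P$ nor $\epsilon$.
When the stored answers are $A_1,\ldots,A_n$, let
\[Z=\set{(u_1,\ldots,u_h)\in D(P)^h\colon\set{u_1,\ldots,u_h}\text{ meets each of }A_1,\ldots,A_n}.\]
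An \emph{atom} is a maximal non-empty set of points of $D(P)$ that belong to exactly the same stored answers.
A \emph{cell} is a non-empty intersection of an atom with a block of $P$.
Note that $Z$ is a disjoint union of products of $h$ atoms, and so also of products of $h$ cells.

\begin{procedure}{Procedure $\Spread(P,\epsilon)$}
\item Start with no stored answers.
Let $\beta=2^{-T}\epsilon$, and choose a positive integer $e$ with $2^{-e}<\beta^h$.
Repeat steps \ref{step:query} and~\ref{step:discard} exactly $e$ times.
\item\label{step:query} Cut every cell into $2dh$ regions of equal measure.
Query the resulting partition, and store the answer.
\item\label{step:discard} As long as some stored answer can be discarded without changing $Z$, discard one such answer.
\end{procedure}

\begin{lemma}
\label{lem:spread}
Whatever the answers are, $\Spread(P,\epsilon)$ stores at most\/ $T$ of them at any time, and each query has at most\/ $M\size{P}$ blocks.
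If\/ $A_1,\ldots,A_n$ are the answers stored at the end, then there are a region\/ $E$ with\/ $\mu(E)\leq\epsilon$ and numbers\/ $\alpha_1,\ldots,\alpha_n\geq 0$ with sum\/ $1$ such that
\[\sum_{j\colon u\in A_j}\alpha_j\leq\xi\qquad\text{for every\/ }u\in D(P)-E.\]
\end{lemma}

\begin{proof}
Every block of a query lies in an atom, so the sequence of stored answers is always $d$-simple.
After step~\ref{step:discard}, for each stored answer, some set of at most $h$ points misses that answer and meets all the others.
By Lemma~\ref{lem:pairs}, at most $T-1$ answers are stored at that moment, so at most $T$ are stored at any moment.
It follows that there are at most $2^T$ atoms and that each query has at most $M\size{P}$ blocks.

A new answer occupies at most a $1/(2h)$ fraction of each cell.
Hence, in each product of $h$ cells, the tuples with some coordinate in the new answer make up at most half of the measure.
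Thus, step~\ref{step:query} at least halves the measure of $Z$, while step~\ref{step:discard} does not change it.
At the end, $Z$ has measure less than $\beta^h$, and $Z\neq D(P)^h$, so $n\geq 1$.

Let $E$ be the union of the final atoms of measure less than $\beta$.
Then $\mu(E)\leq 2^T\beta=\epsilon$.
Suppose that a set of at most $h$ points of $D(P)-E$ meets all of $A_1,\ldots,A_n$.
Repeating points if necessary, we obtain a tuple in $Z$ whose coordinates lie in atoms of measure at least $\beta$.
The product of these atoms is contained in $Z$ and has measure at least $\beta^h$, a contradiction.
Now, Lemma~\ref{lem:weights} with $Y=D(P)-E$ provides $\alpha_1,\ldots,\alpha_n$.
\end{proof}

For the rest of this section, fix integers $\ell,r\geq 1$ and a selector of size $\ell$.
Let $\lambda=2^r\ell$ and $\delta=1/(r\lambda)$.
For a chain $C=(P_1,\ldots,P_p)$ with $p\leq r$, let $W(C)$ be the union of the blocks in $L_I(C)$ over all non-empty $I\subseteq[p]$.
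Thus, $W(C)$ is a union of at most $\lambda$ blocks of $P_1$.

Presenter cannot build a separated chain simply by extending one chain, as Painter could then color each new partition to suit the earlier ones.
He therefore keeps many possible beginnings for each ending.
A \emph{bundle} of \emph{length} $p$ is a probability distribution on chains $(P_1,\ldots,P_p)$ formed by items on the board with the following property: for every $i\in[p-1]$, every value of $(P_{i+1},\ldots,P_p)$ of positive probability, and every $u\in D(P_{i+1})$,
\begin{equation}
\label{eq:bundle}
\Pr\bigl[u\in W(P_1,\ldots,P_i)\bigm|P_{i+1},\ldots,P_p\bigr]\leq\delta.
\end{equation}

\begin{lemma}
\label{lem:bundle}
A chain drawn from a bundle of length\/ $r$ is separated with positive probability.
\end{lemma}

\begin{proof}
Let $C=(P_1,\ldots,P_r)$ be the random chain.
For $i\in[r-1]$, let $W_i=W(P_1,\ldots,P_i)$ and $W_i'=W(P_{i+1},\ldots,P_r)$.
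Condition on $P_{i+1},\ldots,P_r$.
Then $W_i'$ is a fixed union of at most $\lambda$ blocks of $P_{i+1}$.
Since $W_i$ is a union of blocks of $P_1$, it contains every block of $P_{i+1}$ that it meets.
Applying \eqref{eq:bundle} to one point from each block in $W_i'$, we obtain $\Pr[W_i\cap W_i'\neq\emptyset]\leq\lambda\delta=1/r$.
Hence, with positive probability, $W_i\cap W_i'=\emptyset$ for all $i\in[r-1]$.

In that event, $C$ is separated.
Indeed, suppose $B\in L_I(C)\cap L_J(C)$ and $i=\max I<\min J$.
Then $B\subseteq W_i$, and $B$ contains a block from $\Lambda(C_J)$, which is a non-empty subset of $W_i'$.
\end{proof}

We construct bundles by a recursive strategy $\Build(p,P,\epsilon)$, where $p\in[r]$, $P$ is a partition, and $\epsilon>0$ satisfies $\mu(D(P))-\epsilon>1-1/N$.
It uses the procedure $\Spread$ with $d=2\lambda/\delta$ and $\xi=\delta/2$, so the numbers $T$ and $M$ depend only on $\ell$ and $r$.

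\begin{procedure}{Strategy $\Build(p,P,\epsilon)$}
\item If $p=1$, then present $P$, return the bundle consisting of the single chain $(P)$, and stop.
\item\label{step:recurse} Run $\Spread(P,\epsilon/2)$.
To answer a query $Q$, play $\Build(p-1,Q,\epsilon/(2T))$, which returns a bundle $\famB$, and answer with the union of the blocks $B\in Q$ such that
\[\Pr_{C\sim\famB}[W(C)\cap B\neq\emptyset]>\delta/2.\]
Whenever an answer is discarded, remove from the board all items left by the recursive call that produced it.
\item\label{step:top} Let $\famB_1,\ldots,\famB_n$ be the bundles that produced the answers $A_1,\ldots,A_n$ stored at the end, and let $R_1,\ldots,R_a$ be all the items left by the corresponding calls.
Take $E$ and $\alpha_1,\ldots,\alpha_n$ from Lemma~\ref{lem:spread}.
Present the partition $P^*$ whose blocks are the non-empty sets $(B_1\cap\cdots\cap B_a)-E$ with $B_1\in R_1,\ldots,B_a\in R_a$.
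\item Return the following distribution: choose $j\in[n]$ with probability $\alpha_j$, draw a chain from $\famB_j$, and append $P^*$ to it.
\end{procedure}

\begin{lemma}
\label{lem:build}
For all\/ $p\in[r]$ and\/ $b\geq 1$, there is a number\/ $m(p,b)$, depending only on\/ $\ell$, $r$, $p$, and\/ $b$, such that the following holds.
If\/ $\size{P}\leq b$, then\/ $\Build(p,P,\epsilon)$ is well defined, makes finitely many moves, and has the following properties:
\begin{enumerate}
\item\label{item:domain} all items that it leaves on the board refine\/ $P$, and the intersection of their domains has measure at least\/ $\mu(D(P))-\epsilon$;
\item\label{item:load} while it is played, the load exceeds its initial value by at most\/ $m(p,b)$;
\item\label{item:bundle} it returns a bundle of length\/ $p$ on the items that it leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $p$.
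For $p=1$, take $m(1,b)=b$.
Let $p\geq 2$.
Every query $Q$ has domain $D(P)$, so the recursive calls have valid arguments.
The first partition of a chain $C\sim\famB$ refines $Q$, so $W(C)$ meets at most $\lambda$ blocks of $Q$.
Hence, the probabilities in step~\ref{step:recurse} sum up to at most $\lambda$ over all $B\in Q$, and at most $2\lambda/\delta=d$ of them exceed $\delta/2$.
Thus, the answers are valid, and Lemma~\ref{lem:spread} applies.
There are finitely many recursive calls, and so finitely many moves.

The partition $P^*$ refines $R_1,\ldots,R_a$, all of which refine $P$.
Since $n\leq T$ and $\mu(E)\leq\epsilon/2$, the induction hypothesis gives
\[\mu(D(P^*))\geq\mu(D(P))-T\cdot\frac{\epsilon}{2T}-\frac{\epsilon}{2}=\mu(D(P))-\epsilon.\]
This shows that $P^*$ is admissible and proves \ref{item:domain}.

Let $m'=T\cdot m(p-1,Mb)$.
At any time in step~\ref{step:recurse}, the board holds items of at most $T$ of the calls made in that step, including the one in progress.
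These items contribute at most $m'$ to the load.
In particular, $\size{P^*}\leq\size{R_1}\cdots\size{R_a}\leq 2^{m'}$.
Hence, \ref{item:load} holds with $m(p,b)=m'+2^{m'}$.

For \ref{item:bundle}, we verify \eqref{eq:bundle}.
The last partition of the returned chain is always $P^*$.
If $i<p-1$, then \eqref{eq:bundle} holds under the additional conditioning on $j$, because $\famB_j$ is a bundle, and we average over $j$.
Now, let $i=p-1$ and $u\in D(P^*)\subseteq D(P)-E$.
If $u\notin A_j$, then the block of the corresponding query that contains $u$ was not included in the answer, so $\Pr_{C\sim\famB_j}[u\in W(C)]\leq\delta/2$.
Therefore, the probability in \eqref{eq:bundle} is at most $\delta/2+\sum_{j\colon u\in A_j}\alpha_j\leq\delta$.
\end{proof}

Playing $\Build(r,\set{\Omega},1/(2N))$ from the empty board and applying Lemma~\ref{lem:bundle}, we obtain the following, with $m=m(r,1)$.

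\begin{theorem}
\label{thm:chain}
For all\/ $\ell,r\geq 1$, there is\/ $m$, depending only on\/ $\ell$ and\/ $r$, such that for every selector of size\/ $\ell$, Presenter can obtain a separated chain of length\/ $r$ on the board in finitely many moves, with the load never exceeding\/ $m$.
\end{theorem}

\section{Finding a monochromatic edge}
\label{sec:edge}

In this section, we choose the selector and prove the following.

\begin{theorem}
\label{thm:edge}
There are\/ $\ell$ and\/ $r$, depending only on\/ $g$ and\/ $k$, and a selector of size\/ $\ell$ such that every separated chain of length\/ $r$ contains a monochromatic edge.
\end{theorem}

The method is that of~\cite{OAI26}.
It consists in evaluating the coloring at weighted sums of random functions along a chain, extracting bounded lists for subchains by a theorem of Austin, aligning the lists by a Ramsey argument, and letting a summand of weight $1$ absorb a shift.
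Our version has to cope with domains that shrink along the chain.
On the other hand, we need no estimate on the density of independent sets, which allows a simpler alignment lemma and a conclusion by Sperner's lemma.

We first collect the tools.
For a finite set $V$, the cube $[0,1]^V$ is taken with the uniform measure.
A function $f\colon[0,1]^V\to\setR^k$ is \emph{$c$-Lipschitz} if each of its $k$ components is $c$-Lipschitz in the maximum metric.
Let $\norm{f}=(\Ex\size{f}^2)^{1/2}$, where $\size{\cdot}$ is the Euclidean norm.
For $J\subseteq V$, let $\Ex_Jf$ be obtained by averaging $f$ over the coordinates in $J$, and define the \emph{influence} of $J$ as $\Inf_J(f)=\norm{f-\Ex_Jf}$.
We write $\Inf_j$ for $\Inf_{\set{j}}$.

The operator $\Ex_J$ is the orthogonal projection onto the space of functions that do not depend on the coordinates in $J$, so $\Inf_J(f)$ is the distance from $f$ to that space.
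Hence, $\Inf_J(f)$ is non-decreasing in $J$, and $\size{\Inf_J(f)-\Inf_J(f')}\leq\norm{f-f'}$.
Furthermore, the identity $f-\Ex_{J\cup J'}f=(f-\Ex_Jf)+\Ex_J(f-\Ex_{J'}f)$ shows that $\Inf_{J\cup J'}(f)\leq\Inf_J(f)+\Inf_{J'}(f)$.

\begin{theorem}[Austin {\cite[Theorem~1.1]{Aus16}}]
\label{thm:austin}
For all\/ $c,\gamma>0$, there is a positive integer\/ $K(c,\gamma)$, depending only on\/ $k$, $c$, and\/ $\gamma$, such that for every finite set\/ $V$ and every\/ $c$-Lipschitz function\/ $f\colon[0,1]^V\to[0,1]^k$, some set\/ $J\subseteq V$ with\/ $\size{J}\leq K(c,\gamma)$ satisfies\/ $\Inf_{V-J}(f)\leq\gamma$.
\end{theorem}

Austin states this for real-valued functions and the $L_1$ norm.
To get the form above, apply his theorem to each component with error $\gamma^2/k$, use the fact that the pointwise error is at most $1$, and take the union of the $k$ sets of coordinates.

\begin{lemma}
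\label{lem:align}
For all\/ $s,\ell\geq 1$, there is\/ $r$ with the following property.
Suppose that every non-empty set\/ $I\subseteq[r]$ is assigned a set\/ $L_I$ of size at most\/ $\ell$ so that\/ $L_I\cap L_J=\emptyset$ whenever\/ $\max I<\min J$.
Then there are a set\/ $S\subseteq[r]$ of size\/ $s$ and a map\/ $\kappa\colon\bigcup_IL_I\to S$ such that\/ $\kappa(L_I)\subseteq I$ for every non-empty\/ $I\subseteq S$.
\end{lemma}

\begin{proof}
Enumerate each $L_I$ as $L_I(1),L_I(2),\ldots$\,.
Color every $2s$-element set $X\subseteq[r]$ by recording the sizes $\size{L_I}$ and all equalities $L_I(a)=L_J(b)$ for non-empty $I,J\subseteq X$, where $I$ and $J$ are described by the positions of their elements in $X$.
The number of colors is bounded in terms of $s$ and $\ell$.
By Ramsey's theorem, if $r$ is large enough, then there is a set of size $4s$ all of whose $2s$-element subsets have the same color.
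Let $R$ consist of its first $2s$ elements, and identify $R$ with $[2s]$ preserving the order.
Every subset of $R$ is an initial segment of one of these $2s$-element subsets.
Therefore, for non-empty $I,J\subseteq R$, the size of $L_I$ depends only on $\size{I}$, and whether $L_I(a)=L_J(b)$ depends only on $a$, $b$, and the order type of the pair $(I,J)$.

Let $S=\set{1,3,\ldots,2s-1}$.
Consider $x=L_I(a)$ with $I\subseteq S$, and let $p=\size{I}$.
It suffices to find $i\in I$ that belongs to every $J\subseteq S$ with $x\in L_J$, for we can then set $\kappa(x)=i$, defining $\kappa$ arbitrarily on the elements not of this form.
Suppose that, on the contrary, for each $i\in I$, there is $J\subseteq S-\set{i}$ with $x\in L_J$.
Let $I'=(I-\set{i})\cup\set{i+1}$.
The pairs $(I,J)$ and $(I',J)$ have the same order type, so $L_{I'}(a)=x=L_I(a)$.
This holds for each of the $p$ elements $i$ of $I$.
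Comparing order types again, we see that increasing any one element of any $p$-element subset of $R$ by $1$, to an element of $R$ not in that subset, does not change the $a$th member of the assigned set.
Such moves transform $\set{1,\ldots,p}$ into $\set{p+1,\ldots,2p}$.
Hence, the sets assigned to these two have a common member, which is a contradiction.
\end{proof}

Now, we choose the constants.
Let
\[\tau=\frac{\eta}{8K(1,\eta/8)}\qquad\text{and}\qquad s=K(1,\tau/3)+1.\]

\begin{lemma}
\label{lem:influence}
If\/ $f\colon[0,1]^s\to[0,1]^k$ is\/ $1$-Lipschitz and\/ $\Inf_{[s]}(f)\geq\eta/4$, then some coordinate has influence at least\/ $\tau$, and some coordinate has influence at most\/ $\tau/3$.
\end{lemma}

\begin{proof}
Take $J$ from Theorem~\ref{thm:austin} with error $\eta/8$.
Then $\eta/4\leq\eta/8+\sum_{j\in J}\Inf_j(f)$, which gives the first claim.
For the second, take $J$ from Theorem~\ref{thm:austin} with error $\tau/3$, and use any coordinate outside $J$.
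\end{proof}

Let $\Delta=\set{t\in[0,1]^s\colon\max_it_i=1}$ and $\supp t=\set{i\colon t_i>0}$.
Rescaling is a homeomorphism from the standard simplex in $\setR^s$ to $\Delta$ that preserves supports.
Using it, fix a triangulation of $\Delta$ so fine that any two vertices of a common simplex differ by at most $\tau/(4s\sqrt{k})$ in each coordinate.
Let $\Theta$ be its finite set of vertices.
Sperner's lemma asserts that if every $t\in\Theta$ is labeled by an element of $\supp t$, then all $s$ labels occur on the vertices of some simplex.
Let
\[\gamma=\frac{\tau}{2\sqrt{\size{\Theta}}}\qquad\text{and}\qquad\ell=\size{\Theta}\cdot K(s,\gamma),\]
and let $r$ be given by Lemma~\ref{lem:align} for $s$ and $\ell$.
All these constants depend only on $g$ and $k$.

Next, we turn the colors on a chain $C=(P_1,\ldots,P_p)$ with $p\leq s$ into a Lipschitz function.
Let $V(C)=\set{(i,B)\colon i\in[p],\:B\in P_i}$.
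We view a point $z\in[0,1]^{V(C)}$ as a sequence of functions $z_i\colon D(P_i)\to[0,1]$, where $z_i$ is constant on each block of $P_i$.
A \emph{shift} is a function $\sigma\colon D(P_1)\to\setR$ that is constant on each block of $P_1$.
Given $t\in[0,1]^p$, $z$, and $\sigma$, define, for every $j\in[p]$ and every $y$ in the cloud of $P_j$,
\[x_j=\sigma+\sum_{i\leq j}t_iz_i\colon D(P_j)\to\setR/\setZ,\qquad d_j(y)=\max_{u\in D(P_j)}\dist(x_j(u),y(u))+\sum_{i>j}t_i.\]
The \emph{score} of the pair $(j,y)$ is $\min\set{2st_j,\:\eta-d_j(y)}$.
Let $F_{C,t}(z,\sigma)\in[0,\eta]^k$ be the vector whose $a$th component is the maximum of $0$ and the scores of all pairs $(j,y)$ such that $y$ has color $a$ in $P_j$.
Informally, this vector records which colors occur near the function $\sigma+\sum_it_iz_i$.

\begin{lemma}
\label{lem:F}
The function\/ $F_{C,t}(z,\sigma)$ has the following properties.
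\begin{enumerate}
\item\label{item:lip} It is\/ $1$-Lipschitz in\/ $\sigma$, $s$-Lipschitz in\/ $z$, and\/ $2s$-Lipschitz in\/ $t$.
\item\label{item:zero} If\/ $I=\supp t$ is non-empty, then it does not change when\/ $C$, $t$, and\/ $z$ are restricted to the indices in\/ $I$, and\/ $\sigma$ is restricted to\/ $D(P_{\min I})$.
\item\label{item:absorb} If\/ $t_i=1$, then\/ $F_{C,t}(z,\sigma)=F_{C,t}(z',0)$, where\/ $z'$ is obtained from\/ $z$ by replacing\/ $z_i$ with the fractional part of\/ $z_i+\sigma$.
\item\label{item:odd} If\/ $\max_it_i=1$ and\/ $C$ contains no monochromatic edge, then\/ $\size{F_{C,t}(z,\sigma)-F_{C,t}(z,\sigma+\frac12)}\geq\eta/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each score satisfies the Lipschitz bounds in \ref{item:lip}, and taking maxima preserves them.
An index $j$ with $t_j=0$ yields no positive score and contributes nothing to the other scores, which proves \ref{item:zero}.
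If $t_i=1$, then all scores with $j<i$ are negative, as $d_j(y)\geq 1>\eta$, while for $j\geq i$, the arguments $(z,\sigma)$ and $(z',0)$ give the same function $x_j$ modulo $1$.
This proves \ref{item:absorb}.

For \ref{item:odd}, let $j$ be the largest index with $t_j\geq\eta/(4s)$, so that $\sum_{i>j}t_i\leq\eta/4$.
Round $x_j$ to a function $y$ in the cloud of $P_j$, changing each value by at most $1/(2q)=\eta/4$.
Then $d_j(y)\leq\eta/2$, so the score of $(j,y)$ is at least $\eta/2$.
Let $a$ be the color of $y$ in $P_j$.
It suffices to show that the $a$th component of $F_{C,t}(z,\sigma+\frac12)$ is $0$.
Suppose not, and let $(j',y')$ be a pair of color $a$ with positive score for the shift $\sigma+\frac12$.
Let $j''=\max\set{j,j'}$.
The common domain of $y$ and $y'$ is $D(P_{j''})$, and every point $u$ in it satisfies
\[\dist(x_{j''}(u),y(u))\leq\dist(x_j(u),y(u))+\sum_{i>j}t_i\leq d_j(y)<\eta.\]
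In the same way, $\dist(x_{j''}(u)+\frac12,y'(u))<\eta$.
Hence $\dist(y(u),y'(u))>\frac12-2\eta$, and $yy'$ is a monochromatic edge, a contradiction.
\end{proof}

We can now define the selector.
Let $C=(P_1,\ldots,P_p)$ be a chain.
If $p>s$, let $\Lambda(C)=\emptyset$.
Otherwise, for every $t\in\Theta$ with $\size{\supp t}=p$, let $\hat t$ be $t$ with the zero coordinates deleted.
Apply Theorem~\ref{thm:austin} with error $\gamma$ to the $s$-Lipschitz function $z\mapsto F_{C,\hat t}(z,0)$, and fix a resulting set $J(C,t)\subseteq V(C)$.
Let $\Lambda(C)$ consist of the blocks of $P_1$ that contain a block $B$ with $(i,B)\in J(C,t)$ for some $i$ and some such $t$.
Then $\size{\Lambda(C)}\leq\ell$.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Suppose that $C=(P_1,\ldots,P_r)$ is separated and contains no monochromatic edge.
Apply Lemma~\ref{lem:align} to the sets $L_I(C)$ to obtain $S$ and $\kappa$, and extend $\kappa$ arbitrarily to a map $P_1\to S$.
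From now on, we index the coordinates of $[0,1]^s$ by $S$, in increasing order.
For $\theta\in[0,1]^S$, let $\sigma_\theta$ be the function with value $\theta_{\kappa(B)}$ on each block $B\in P_1$.
Its restriction to $D(P_{\min S})$ is a shift for $C_S$.
For $t\in\Theta$ and $z\in[0,1]^{V(C_S)}$, let
\[\Phi_{t,z}(\theta)=F_{C_S,t}(z,\sigma_\theta).\]
By Lemma~\ref{lem:F}\ref{item:lip}, $\Phi_{t,z}$ is $1$-Lipschitz.
Adding $\frac12$ modulo $1$ to all coordinates of $\theta$ preserves the measure, and by Lemma~\ref{lem:F}\ref{item:odd}, it moves the value of $\Phi_{t,z}$ by at least $\eta/2$.
The triangle inequality gives $\eta/2\leq 2\norm{\Phi_{t,z}-\Ex\Phi_{t,z}}=2\Inf_S(\Phi_{t,z})$.
Thus, Lemma~\ref{lem:influence} applies to every function $\Phi_{t,z}$.

We claim that for every $t\in\Theta$ and for uniformly random $z$,
\begin{equation}
\label{eq:outside}
\Ex\bigl[\Inf_{S-\supp t}(\Phi_{t,z})^2\bigr]\leq\gamma^2.
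\end{equation}
Let $I=\supp t$, and choose $i\in I$ with $t_i=1$.
Let $f(z)=F_{C_S,t}(z,0)$.
By Lemma~\ref{lem:F}\ref{item:zero} and the choice of $J(C_I,t)$, there is a function $f'$ that depends only on the coordinates in $J(C_I,t)$ and satisfies $\norm{f-f'}\leq\gamma$.
Let $z^\theta$ be obtained from $z$ by replacing $z_i$ with the fractional part of $z_i+\sigma_\theta$.
By Lemma~\ref{lem:F}\ref{item:absorb}, we have $\Phi_{t,z}(\theta)=f(z^\theta)$.
If $(i,B)\in J(C_I,t)$, then $B$ lies in a block from $\Lambda(C_I)$ and so in a block from $L_I(C)$, which $\kappa$ maps into $I$.
Therefore, for fixed $z$, the function $\theta\mapsto f'(z^\theta)$ depends only on the coordinates in $I$.
It follows that
\[\Inf_{S-I}(\Phi_{t,z})^2\leq\int_{[0,1]^S}\size{f(z^\theta)-f'(z^\theta)}^2\,d\theta.\]
For every fixed $\theta$, the point $z^\theta$ is uniformly distributed, so the expectation of the right-hand side is $\norm{f-f'}^2$.
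This proves \eqref{eq:outside}.

Summing \eqref{eq:outside} over $t\in\Theta$, we find a single $z$ such that $\Inf_{S-\supp t}(\Phi_{t,z})^2\leq\size{\Theta}\gamma^2=\tau^2/4$ for all $t\in\Theta$.
Using Lemma~\ref{lem:influence}, label every $t\in\Theta$ by a coordinate $j\in S$ with $\Inf_j(\Phi_{t,z})\geq\tau$.
By the choice of $z$, the label belongs to $\supp t$.
By Sperner's lemma, all labels occur on the vertices of some simplex.
Let $t$ be one of these vertices.
For any other one $t'$, Lemma~\ref{lem:F}\ref{item:lip} gives
\[\norm{\Phi_{t,z}-\Phi_{t',z}}\leq 2s\sqrt{k}\cdot\frac{\tau}{4s\sqrt{k}}=\frac{\tau}{2}.\]
Hence $\Inf_j(\Phi_{t,z})\geq\tau/2$ for all $j\in S$, contradicting the second conclusion of Lemma~\ref{lem:influence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Choose $g$ so that $H$ contains a cycle of length $2g+1$.
Take $\ell$ and $r$ from Theorem~\ref{thm:edge} and $m$ from Theorem~\ref{thm:chain}, and let $w=q^m$.
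This number depends only on $g$ and $k$.
Let $N$ be given; we can assume $N\geq 2$.
By the two theorems, Presenter has a winning strategy with load at most $m$.
Lemma~\ref{lem:game} yields a graph $G$ of treewidth at most $w$ with $\chi(G)>k$ and a homomorphism to $U$.
Every subgraph of $G$ on at most $N$ vertices maps to a subgraph of $U$ on at most $N$ vertices, so it is $H$-colorable by Lemma~\ref{lem:host}.
\end{proof}

\section{Computing the chromatic number}
\label{sec:algorithm}

For every $k\geq 2$, let $w_k$ be given by Theorem~\ref{thm:local} for $H=C_{2k+1}$ and $k$, and let $G_k$ be a graph provided by that theorem for $N=2^{2^{w_k}}$.
Let $\famG$ be the class of all graphs isomorphic to a subgraph of some $G_k$.
We have $\chi(G_k)>k$.
Moreover, $G_k$ is triangle-free, as $N\geq 3$ and a triangle is not $C_{2k+1}$-colorable.
All logarithms below are binary.

\begin{lemma}
\label{lem:dichotomy}
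If a subgraph of\/ $G_k$ on\/ $n\geq 2$ vertices has treewidth greater than\/ $\log\log n$, then it is\/ $C_{2k+1}$-colorable, and in particular\/ $3$-colorable.
\end{lemma}

\begin{proof}
Its treewidth is at most $w_k$, so $\log\log n<w_k$, that is, $n<2^{2^{w_k}}$.
\end{proof}

\begin{theorem}[Korhonen~\cite{Kor21}]
\label{thm:korhonen}
There is an algorithm that, given an\/ $n$-vertex graph\/ $G$ and an integer\/ $t$, in time\/ $2^{\Oh(t)}n$, either finds a tree decomposition of\/ $G$ of width at most\/ $2t+1$ or correctly reports that the treewidth of\/ $G$ is greater than\/ $t$.
\end{theorem}

\begin{procedure}{Algorithm to compute $\chi(G)$ for an $n$-vertex graph $G\in\famG$}
\item If $G$ is bipartite, then report its chromatic number and stop.
\item Run the algorithm from Theorem~\ref{thm:korhonen} with $t=\lfloor\log\log n\rfloor$.
\item\label{step:dp} If a tree decomposition is found, then test $c$-colorability for $c=3,\ldots,2t+2$ by dynamic programming over the colorings of the bags, and report the least $c$ for which the test succeeds.
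\item\label{step:three} Otherwise, report $3$.
\end{procedure}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
It remains to verify the two algorithmic claims.
A graph of treewidth at most $2t+1$ is $(2t+2)$-colorable, so the answer in step~\ref{step:dp} is correct.
If step~\ref{step:three} is reached, then $G$ is not bipartite and has treewidth at least $t+1>\log\log n$, so $\chi(G)=3$ by Lemma~\ref{lem:dichotomy}.
Each bag has at most $(2t+2)^{2t+2}=n^{o(1)}$ colorings, so the total running time is $\Oh(\size{E(G)})+n^{1+o(1)}$.

Now, fix a graph $H$.
If $H$ is bipartite, then $H$-colorability is decidable in linear time in all graphs.
Otherwise, $H$ contains a cycle of length $2g+1$ for some $g$.
Let $n_0$ be a constant exceeding the number of vertices of every $G_k$ with $k<g$.
Inputs with at most $n_0$ vertices are handled by brute force.
A larger graph $G\in\famG$ is a subgraph of some $G_k$ with $k\geq g$.
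We apply Theorem~\ref{thm:korhonen} as before.
If a tree decomposition is found, we use dynamic programming over the at most $\size{V(H)}^{2t+2}$ maps from each bag to $H$.
If not, then $G$ is $C_{2k+1}$-colorable by Lemma~\ref{lem:dichotomy}, and $C_{2k+1}$ is $C_{2g+1}$-colorable, so we report that $G$ is $H$-colorable.
The same bound on the running time applies.
\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Our algorithm can output an optimal coloring in every case except step~\ref{step:three}, where it relies on the input being in $\famG$ and learns only that a $3$-coloring exists.
The usual reduction from finding a coloring to deciding colorability modifies the graph and may leave the class, so it does not help.
We also do not claim that membership in $\famG$ can be tested efficiently.
Thus, the search variant of the question of Rzążewski and Walczak remains open.

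\begin{problem}
Is there a hereditary class that is not $\chi$-bounded and admits a polynomial-time algorithm that constructs a $3$-coloring whenever one exists?
\end{problem}

Discarding the first few graphs $G_k$ from the definition of $\famG$, we can give the class any prescribed lower bound on the odd girth.
Cycles of length $4$, however, cannot be avoided in Theorem~\ref{thm:local}.
Liu and Wood \cite[Theorem~4]{LW19} proved that the vertices of a graph of treewidth at most $w$ with no $C_4$ subgraph can be split into three parts, each inducing components of size bounded in terms of $w$.
If all subgraphs of that size are $3$-colorable, then the whole graph is $9$-colorable.
A positive answer to the next question would therefore need a different construction.

\begin{problem}
Is there a hereditary class of graphs of girth at least $5$ and unbounded chromatic number in which $3$-colorability can be decided in polynomial time?
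\end{problem}

Finally, by~\cite{RW} and Theorem~\ref{thm:class}, neither tractability of the independence number nor tractability of the chromatic number implies $\chi$-boundedness.
The two examples are tractable for unrelated reasons, and we do not see how to combine them.

\begin{problem}
Assuming $\mathsf{P}\neq\mathsf{NP}$, must a hereditary class be $\chi$-bounded if both the independence number and the chromatic number are computable in polynomial time in it?
\end{problem}

\begin{thebibliography}{99}

\bibitem{ABD+26}
T.~Abrishami, M.~Briański, J.~Davies, X.~Du, J.~Masaříková, P.~Rzążewski, and B.~Walczak.
Burling graphs in graphs with large chromatic number.
In \emph{Proceedings of SODA 2026}, pages 3978--3998. SIAM, 2026.

\bibitem{AK92}
N.~Alon and D.~J. Kleitman.
Piercing convex sets and the Hadwiger--Debrunner $(p,q)$-problem.
\emph{Adv. Math.}, 96:103--112, 1992.

\bibitem{Aus16}
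T.~Austin.
On the failure of concentration for the $\ell_\infty$-ball.
\emph{Israel J. Math.}, 211:221--238, 2016. arXiv:1309.3315.

\bibitem{Bol65}
B.~Bollobás.
On generalized graphs.
\emph{Acta Math. Acad. Sci. Hungar.}, 16:447--452, 1965.

\bibitem{DKV02}
V.~Dalmau, Ph.~G. Kolaitis, and M.~Y. Vardi.
Constraint satisfaction, bounded treewidth, and finite-variable logics.
In \emph{Proceedings of CP 2002}, pages 310--326. Springer, 2002.

\bibitem{DK17}
Z.~Dvořák and K.~Kawarabayashi.
Triangle-free graphs of tree-width $t$ are $\lceil(t+3)/2\rceil$-colorable.
\emph{European J. Combin.}, 66:95--100, 2017.

\bibitem{DN16}
Z.~Dvořák and S.~Norin.
Strongly sublinear separators and polynomial expansion.
\emph{SIAM J. Discrete Math.}, 30:1095--1101, 2016.

\bibitem{Erd59}
P.~Erdős.
Graph theory and probability.
\emph{Canad. J. Math.}, 11:34--38, 1959.

\bibitem{FMW26}
Y.~Fei, D.~Minzer, and S.~Wang.
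On the hardness of $4$-to-$1$ games with perfect completeness.
arXiv:2610.12378, 2026.

\bibitem{GLS84}
M.~Grötschel, L.~Lovász, and A.~Schrijver.
Polynomial algorithms for perfect graphs.
\emph{Ann. Discrete Math.}, 21:325--356, 1984.

\bibitem{Kor21}
T.~Korhonen.
A single-exponential time $2$-approximation algorithm for treewidth.
In \emph{Proceedings of FOCS 2021}, pages 184--192. IEEE.

\bibitem{KKSS10}
A.~V. Kostochka, D.~Kráľ, J.-S. Sereni, and M.~Stiebitz.
Graphs with bounded tree-width and large odd-girth are almost bipartite.
\emph{J. Combin. Theory Ser. B}, 100:554--559, 2010.

\bibitem{KW17}
T.~Krawczyk and B.~Walczak.
On-line approach to off-line coloring problems on graphs with geometric representations.
\emph{Combinatorica}, 37:1139--1179, 2017.

\bibitem{LW19}
C.-H. Liu and D.~R. Wood.
Clustered coloring of graphs excluding a subgraph and a minor.
arXiv:1905.09495, 2019.

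\bibitem{OAI26}
OpenAI.
Hardness of finding large independent sets in three-colorable graphs.
Preprint, September 2026. \url{https://github.com/openai/math}.

\bibitem{RW}
P.~Rzążewski and B.~Walczak.
Polynomial-time recognition and maximum independent set in Burling graphs.
arXiv preprint, 2024. Preliminary version in \emph{Proceedings of WG 2025}.

\bibitem{TTV17}
S.~Thomassé, N.~Trotignon, and K.~Vušković.
A polynomial Turing-kernel for weighted maximum independent set in bull-free graphs.
\emph{Algorithmica}, 77:619--641, 2017.

\bibitem{Wal26}
B.~Walczak.
On the coarse Hadwiger conjecture and Scott's conjecture.
arXiv:2612.40211.

\end{thebibliography}

\end{document}
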